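\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A trace proof of the Bondal--Orlov criterion]{A Trace Proof of the Bondal--Orlov Criterion for Deligne--Mumford Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bondal--Orlov criterion decides whether a functor on the derived category of a smooth projective variety is fully faithful by looking only at skyscraper sheaves. Lim and Polishchuk extended it to smooth proper Deligne--Mumford stacks with projective coarse space. We give a short proof of their theorem, whose main step is to compute the trace of one endomorphism in two ways. The proof uses no Fourier--Mukai kernel and no moduli of sheaves, and it applies to smooth separated Deligne--Mumford stacks of finite type.
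\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Bondal--Orlov Criterion}

Let $X$ be a smooth projective variety over an algebraically closed field $k$ of characteristic zero, and let $\DD(X)$ be its bounded derived category of coherent sheaves. Skyscraper sheaves are far from generating $\DD(X)$ when $\dim X>0$, yet they detect full faithfulness.

\begin{theorem}[\cite{BO,Br}]
A Fourier--Mukai functor $F\colon\DD(X)\to\DD(Y)$, with $Y$ smooth and projective, is fully faithful exactly when, for all closed points $x,y\in X$,
\[
\Hom(F\OO_x,F\OO_y[i])=
\begin{cases}
k&\text{if }x=y\text{ and }i=0,\\
0&\text{if }x\ne y\text{ or }i\notin[0,\dim X].
\end{cases}
\]
\end{theorem}

Versions for singular varieties and for positive characteristic appear in \cite{HLS07,HLS09}. Lim and Polishchuk \cite{LP} proved the criterion for smooth proper Deligne--Mumford (DM) stacks with projective coarse space. For Fourier--Mukai functors between smooth proper DM stacks, Hall and Priver \cite{HP} removed projectivity and allowed any ground field of characteristic zero.

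The hard step is to show that $F$ is injective on first-order deformations of a general point. Bondal and Orlov do this by integrating a formal connection, and Bridgeland \cite{Br} by applying generic smoothness to a map into a Hilbert scheme. The proof in \cite{LP} reaches a Hilbert scheme through the quotient presentations of \cite{Kr} and the equivalence with twisted sheaves of \cite{BGLL}. The paper \cite{HP} also follows Bridgeland, and draws on coherent duality for stacks and on the stack of coherent sheaves. In this note we carry out the hard step by linear algebra.

Following \cite{LP}, a \emph{generalized point} of a stack $\XX$ is a pair $(x,\xi)$, where $x$ is a $k$-point and $\xi$ is an irreducible representation of $\Aut(x)$. It defines a simple coherent sheaf $\OO_{x,\xi}$ (see Section \ref{sec:points}).

\begin{theorem}\label{thm:main}
Let $\XX$ be a smooth separated DM stack of finite type and pure dimension $n$ over $k$. Let $F\colon\DD(\XX)\to\TT$ be an exact functor to a triangulated category, with a left adjoint $G$ and a right adjoint $H$. Then $F$ is fully faithful if and only if, for all generalized points $(x,\xi)$ and $(y,\eta)$,
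\begin{itemize}
\item[(i)] $\Hom_\TT(F\OO_{x,\xi},F\OO_{y,\eta})$ is $k$ when $(x,\xi)\simeq(y,\eta)$, and is zero otherwise;
\item[(ii)] $\Hom_\TT(F\OO_{x,\xi},F\OO_{y,\eta}[i])=0$ whenever $x\not\simeq y$ or $i\notin[0,n]$.
\end{itemize}
\end{theorem}

\begin{remark}
The main theorem of \cite{LP} is the special case in which $\XX$ is proper, its coarse space is projective, and $G\circ F$ is of Fourier--Mukai type. We do not treat the non-closed ground fields allowed in \cite{HP}.
\end{remark}

\subsection{Outline of the paper}

Section \ref{sec:prelim} recalls how points detect properties of a complex. Section \ref{sec:generic} describes $\XX$ near a general point and contains the trace computation. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

The overall plan is that of \cite{BO,Br,LP}: show that the composite of $F$ with an adjoint takes points to sheaves, reduce to a general point, and examine extensions of length two there. Lemma \ref{lem:detect} is also standard; compare \cite[Prop.\ 1.5]{BO} and \cite[Lem.\ 4.3]{Br}. What changes is the execution of the last two steps. The reduction is made by testing against one sheaf supported on a curve. At a general point, we apply $GF$ to multiplication by a function $t$ and obtain an endomorphism of a vector bundle of some rank $r>0$, with trace $rt$. If $F$ split the extension given by a tangent vector, this trace would have zero derivative along that vector. This is a variant of the classical trace obstruction to solving $[a,b]=1$ in matrices, and it takes the place of the relation $[\nabla,t]=1$ in \cite{BO}.

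\bigskip

\noindent
{\it Conventions}.
The field $k$ and the stack $\XX$ are as in Theorem \ref{thm:main}, and points are $k$-points up to isomorphism. Triangulated categories and exact functors are $k$-linear. Recall that adjoints of such functors are again exact and $k$-linear. We write $\Hom^i(K,L)=\Hom(K,L[i])$, and $\HH^i$ for cohomology objects. Pullbacks and pushforwards are underived unless marked otherwise.

\section{Preliminaries on DM Stacks}\label{sec:prelim}

\subsection{Points}\label{sec:points}

The residual gerbe of a point $x$ is a closed substack $\iota_x\colon B\Aut(x)\to\XX$. Put $\OO_{x,\xi}=\iota_{x*}\xi$ and
\[
\OO_x=x_*k\simeq\bigoplus_\xi\OO_{x,\xi}^{\oplus\dim\xi}.
\]
Let $\CC_x$ be the category of coherent sheaves set-theoretically supported at $x$. Filtering by powers of the ideal of the residual gerbe shows that its objects have finite length and that its simple objects are the $\OO_{x,\xi}$. So every nonzero object of $\CC_x$ admits nonzero maps to and from $\OO_x$. Also, for $K\in\DD(\XX)$ and any fixed $i$, induction on length gives
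\begin{equation}\label{eq:devissage}
\Hom^i(K,\OO_x)=0\quad\Longrightarrow\quad\Hom^i(K,E)=0\ \text{ for all }E\in\CC_x.
\end{equation}
For $E\in\CC_x$, the groups $\Hom^i(K,E)$ can be computed on any open neighborhood of $x$.

\subsection{Duality at a point}

For $K\in\DD(\XX)$ there are isomorphisms of finite-dimensional vector spaces
\begin{equation}\label{eq:duality}
\Hom^i(K,\OO_x)^*\simeq\HH^{-i}(Lx^*K)\simeq\Hom^{n-i}(\OO_x,K).
\end{equation}
The first is adjunction. For the second, $\iota_x$ is a regular immersion of codimension $n$, so the usual Koszul computation identifies the derived dual of $\iota_{x*}\rho$ with $\iota_{x*}(\rho^*\ot\det T_x)[-n]$. Taking $\rho$ to be the regular representation, we see that the derived dual of $\OO_x$ is $\OO_x[-n]$. The projection formula then gives $R\Hom(\OO_x,K)\simeq Lx^*K[-n]$.

\subsection{Some Lemmas}

\begin{lemma}\label{lem:detect}
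Let $K\in\DD(\XX)$.
\begin{itemize}
\item[(a)] $K$ is zero near $x$ if and only if $\Hom^i(K,\OO_x)=0$ for all $i$. It is a vector bundle in degree zero near $x$ if and only if this vanishing holds for all $i\ne0$.
\item[(b)] Suppose $K\ne0$ has finite support, and let $a\le b$ be the lowest and highest degrees in which it has cohomology. Then there are points $y,z$ with $\Hom^{-b}(K,\OO_y)\ne0$ and $\Hom^{n-a}(K,\OO_z)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Over the local ring of an \'etale chart at $x$, represent $K$ by a minimal complex of finite free modules. By \eqref{eq:duality}, its term in degree $-i$ has rank $\dim\Hom^i(K,\OO_x)$. This proves (a).

For (b), take $y\in\Supp\HH^b(K)$ and $z\in\Supp\HH^a(K)$. The groups
\[
\Hom^{-b}(K,\OO_y)=\Hom(\HH^b(K),\OO_y),\qquad
\Hom^a(\OO_z,K)=\Hom(\OO_z,\HH^a(K))
\]
are nonzero. Apply \eqref{eq:duality} to the second one.
\end{proof}

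On a noetherian stack, a quasi-coherent sheaf is the filtered union of its coherent subsheaves. Consequently coherent sheaves, and coherent subsheaves of a given sheaf, extend from open substacks \cite[15.4, 15.5]{LMB}.

\begin{lemma}\label{lem:curve}
Let $\XX^\circ\subset\XX$ be a dense open substack, let $x$ be a point outside it, and let $0\ne E\in\CC_x$. There is a coherent sheaf $V$ such that $\Hom(V,E)\ne0$, the set $\Supp V\setminus\XX^\circ$ is finite, and $\Hom^i(V,\OO_y)=0$ for all $y$ and all $i\notin[0,n-1]$.
\end{lemma}

\begin{proof}
In a connected affine \'etale chart, choose an integral closed curve $C$ that passes through a lift of $x$ and meets the preimage of $\XX^\circ$. The map $c\colon C\to\XX$ is quasi-finite, and it is affine because $\XX$ is separated. So $c_*\OO_C$ surjects onto $\OO_x$, and hence has a nonzero map to $E$. Let $V\subset c_*\OO_C$ be a coherent subsheaf on which this map is nonzero.

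The support of $V$ lies in the closure of $c(C)$. This is an irreducible curve meeting $\XX^\circ$, so it has finitely many points outside $\XX^\circ$. For any $y$ the sheaf $c^*\OO_y$ is torsion, whence
\[
\Hom(\OO_y,V)\subset\Hom(c^*\OO_y,\OO_C)=0.
\]
Negative Ext groups between sheaves vanish, so \eqref{eq:duality} gives the last assertion.
\end{proof}

\section{Ineffective group actions and traces}\label{sec:generic}

\subsection{A chart at a general point}\label{sec:chart}

Let $\pi\colon\XX\to M$ be the coarse moduli space. It is a separated algebraic space of finite type, and its formation commutes with flat base change. We use the standard local description of $\pi$: for each point $x$ there are an \'etale neighborhood $U\to M$ of $\pi(x)$ and a finite $U$-scheme $Y$ with an action of $\Aut(x)$, such that $\XX\times_MU\simeq[Y/\Aut(x)]$. See \cite[Thms.\ 11.1.2, 11.3.1]{Ol}.

\begin{lemma}\label{lem:chart}
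Each connected component of $\XX$ contains a nonempty open substack $\YY=\pi^{-1}(\Spec R_0)$, with $\Spec R_0\subset M$ open, that has the following property. There are a finite group $\Gamma$ and a finite \'etale cover $U=\Spec R\to\Spec R_0$, with $R$ a domain, such that $\XX\times_MU\simeq U\times B\Gamma$ over $U$.
\end{lemma}

\begin{proof}
Choose $x$ in the component so that $\Gamma=\Aut(x)$ has least order. Take $U$ and $Y$ as above, with $U$ affine and connected. Points of $[Y/\Gamma]=\XX\times_MU$ have the same automorphism groups as their images in $\XX$. By minimality, $\Gamma$ fixes every closed point of $Y$. Since $Y$ is smooth, the action is trivial, and so $U=Y/\Gamma=Y$. In particular $U$ is integral. Finally, $M$ has a dense open subscheme, and $U\to M$ is finite over a nonempty affine open subscheme of its image. Restrict to that subscheme.
\end{proof}

Let $q\colon U\times B\Gamma\to\YY$ be the resulting finite \'etale map. For a finitely generated $R$-module $N$ and an irreducible representation $\xi$ of $\Gamma$, put
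\[
N_\xi=q_*(N\ot_k\xi).
\]
Thus $R_\xi$ is a vector bundle on $\YY$. When $N$ has finite length we also regard $N_\xi$ as a sheaf on $\XX$.

\begin{lemma}\label{lem:length-two}
Let $x$ be a point of $\YY$, and let $E\in\CC_x$ be indecomposable of length two. Then $E\simeq A_\xi$ for some $\xi$ and some quotient algebra $A\simeq k[\eps]/(\eps^2)$ of $R$. Moreover, some $t\in R_0$ maps to $\eps\in A$.
\end{lemma}

\begin{proof}
Choose $u\in U$ over $\pi(x)$. The \'etale map $U\to M$ identifies the infinitesimal neighborhoods of $u$ and $\pi(x)$. Hence $q_*$ identifies the finitely generated $R[\Gamma]$-modules supported at $u$ with $\CC_x$. Being indecomposable, $E$ has a single isotypic component, so $E\simeq N_\xi$ with $N$ indecomposable of length two. Such a module is cyclic, which gives $A$. The same identification of neighborhoods shows that $R_0\to A$ is surjective.
\end{proof}

\subsection{The trace computation}

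\begin{lemma}\label{lem:trace}
Let $R$ be a finitely generated $k$-domain with a quotient algebra $A=k[\eps]/(\eps^2)$, and let $t\in R$. Let $s$ be an endomorphism of a nonzero finitely generated projective $R$-module $P$. Assume that
\begin{itemize}
\item[(a)] for each closed point $v\in\Spec R$, the operator $s-t(v)$ is nilpotent on $P\ot_Rk(v)$;
\item[(b)] the map $P\ot_RA\to P\ot_RA/(\eps)$ has a $k$-linear section commuting with $s$.
\end{itemize}
Then the image of $t$ in $A$ lies in $k$.
\end{lemma}

\begin{proof}
Let $r>0$ be the rank of $P$. By (a), the functions $\tr(s)$ and $rt$ agree at every closed point, so they are equal. By Nakayama's lemma, the section in (b) carries a $k$-basis to an $A$-basis of the free module $P\ot_RA$. The matrix of $s$ in this basis has entries in $k$. So $rt=\tr(s)$ maps into $k\subset A$, and we divide by $r$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

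The identity functor satisfies (i) by Schur's lemma, and (ii) by disjointness of supports and \eqref{eq:duality}. Hence so does every fully faithful functor.

Conversely, assume (i) and (ii), and put $\Phi=GF$ and $\Psi=HF$. For $V,E\in\DD(\XX)$ there are natural $k$-linear isomorphisms
\begin{equation}\label{eq:adjunction}
\Hom^i(\Phi V,E)\simeq\Hom^i_\TT(FV,FE)\simeq\Hom^i(V,\Psi E).
\end{equation}
They identify the three maps out of $\Hom^i(V,E)$ induced by the counit $\Phi V\to V$, by $F$, and by the unit $E\to\Psi E$.

\subsection{Reduction to $\Psi(\OO_{x,\xi})\simeq\OO_{x,\xi}$}

\begin{lemma}\label{lem:socle}
The functor $\Psi$ restricts to an exact functor $\CC_x\to\CC_x$. For $S=\OO_{x,\xi}$, the unit embeds $S$ as the unique simple subobject of $\Psi S$.
\end{lemma}

\begin{proof}
The unit $S\to\Psi S$ is nonzero, since it corresponds to the identity of $FS\ne0$. By (ii), \eqref{eq:adjunction} and \eqref{eq:duality}, the group $\Hom^i(\Psi S,\OO_y)$ can be nonzero only if $y\simeq x$ and $0\le i\le n$. By Lemma \ref{lem:detect}(a), $\Psi S$ is supported at $x$. Part (b) of that lemma gives $0\le a\le b\le0$, so $\Psi S\in\CC_x$.

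By (i) and \eqref{eq:adjunction}, $\Hom(\OO_{x,\eta},\Psi S)$ is $k$ for $\eta\simeq\xi$ and zero otherwise. This proves the second assertion. The first follows by induction on length, because $\Psi$ takes short exact sequences to triangles.
\end{proof}

We can therefore form the quotient $Q_x=\Psi(\OO_x)/\OO_x\in\CC_x$. For $V\in\DD(\XX)$, complete the counit to a triangle $K_V\to\Phi V\to V\to K_V[1]$. For every $i$ and $x$ we have
\begin{equation}\label{eq:defect}
\Hom^i(K_V,\OO_x)=0\quad\Longleftrightarrow\quad\Hom^i(V,Q_x)=0.
\end{equation}
Indeed, by \eqref{eq:adjunction} and the two long exact sequences, each side says that the map $\Hom^j(V,\OO_x)\to\Hom^j_\TT(FV,F\OO_x)$ is surjective for $j=i$ and injective for $j=i+1$.

It now suffices to prove that $Q_x=0$ for all $x$. For then every $K_V$ vanishes by Lemma \ref{lem:detect}(a), so the counit is an isomorphism and $F$ is fully faithful.

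\subsection{Reduction to a general point}

Suppose that $Q_y=0$ for all points $y$ of a dense open substack $\XX^\circ$, but that $Q_x\ne0$ for some $x$. Apply Lemma \ref{lem:curve} with $E=Q_x$ to get a sheaf $V$. By \eqref{eq:defect}, \eqref{eq:devissage} and Lemma \ref{lem:detect}(a), the complex $K_V$ is nonzero, is supported in the finite set $\Supp V\setminus\XX^\circ$, and satisfies
\[
\Hom^i(K_V,\OO_y)=0\quad\text{for all $y$ and all }i\notin[0,n-1].
\]
Lemma \ref{lem:detect}(b) now gives $1\le a\le b\le0$, which is absurd.

The connected components of $\XX$ are irreducible, so it remains to prove that $Q_x=0$ when $x$ lies in an open substack $\YY$ as in Lemma \ref{lem:chart}.

\subsection{The case of a general point}

We use the notation of Section \ref{sec:chart}. Suppose that $Q_x\ne0$ for a point $x$ of $\YY$. Then $S\subsetneq\Psi S$ for some simple $S\in\CC_x$. Choose a subsheaf $E$ of length two with $S\subset E\subset\Psi S$. The inclusion $E\to HFS$ extends the unit, so its adjoint $FE\to FS$ is a retraction of $FS\to FE$. Applying $H$, we find that the exact sequence
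\[
0\to\Psi S\to\Psi E\to\Psi(E/S)\to0
\]
splits. By Lemma \ref{lem:socle}, $S$ is the only simple subobject of $E$. So Lemma \ref{lem:length-two} gives $E\simeq A_\xi$ and a function $t\in R_0$ mapping to $\eps\in A$. Writing $\bar A=A/(\eps)$, we have shown that
\begin{equation}\label{eq:split}
\Psi(A_\xi)\to\Psi(\bar A_\xi)\ \text{ is a split surjection of sheaves.}
\end{equation}
We will construct $P$ and $s$ for which this contradicts Lemma \ref{lem:trace}.

Extend the vector bundle $R_\xi$ on $\YY$ to a coherent sheaf $V$ on $\XX$. Extend the graph of multiplication by $t$ on $R_\xi$ to a coherent subsheaf $V'\subset V\oplus V$. The two projections are maps $\beta,\alpha\colon V'\to V$ such that, over $\YY$, the map $\beta$ is invertible and $\alpha=t\beta$.

For any $K\in\DD(\XX)$ and any point $y$, Lemma \ref{lem:socle}, \eqref{eq:devissage} and \eqref{eq:adjunction} show that
\[
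\Hom^i(K,\OO_y)=0\quad\Longrightarrow\quad\Hom^i(\Phi K,\OO_y)=0.
\]
Apply this to $V$ and to the cone of $\beta$. By Lemma \ref{lem:detect}(a), $W=(\Phi V)|_\YY$ is a vector bundle and $\Phi(\beta)$ is invertible over $\YY$. So
\[
\theta=\Phi(\alpha)|_\YY\circ(\Phi(\beta)|_\YY)^{-1}
\]
is an endomorphism of $W$. Put
\[
P=\Hom_\YY(W,R_\xi)=\bigl((q^*W)^\vee\ot_k\xi\bigr)^\Gamma,\qquad s(f)=f\circ\theta.
\]
The $R$-module $P$ is a direct summand of $(q^*W)^\vee\ot_k\xi$, hence finitely generated and projective, and $s$ is $R$-linear. For finitely generated $R$-modules $N$ supported at one closed point, there are $k$-linear isomorphisms, natural in $N$,
\begin{equation}\label{eq:represent}
P\ot_RN\simeq\Hom(\Phi V,N_\xi)\simeq\Hom(V,\Psi(N_\xi)).
\end{equation}
For $N=\bar A$ the last group contains $\Hom(V,\bar A_\xi)=\Hom_\YY(R_\xi,\bar A_\xi)\ne0$. So $P\ne0$.

On the middle group of \eqref{eq:represent} we have $s(f)\circ\Phi(\beta)=f\circ\Phi(\alpha)$. By naturality of \eqref{eq:adjunction}, on the last group this reads $s(\varphi)\circ\beta=\varphi\circ\alpha$. The sheaf $\Psi(N_\xi)$ is supported in $\YY$, where $\beta$ is invertible and $\alpha=t\beta$. Therefore
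\[
s(\varphi)=t\varphi,
\]
where $t$ acts by multiplication on the sheaf $\Psi(N_\xi)$.

Both hypotheses of Lemma \ref{lem:trace} follow. For a closed point $v\in U$, the sheaf $\Psi(k(v)_\xi)$ is supported at the image of $v$, so $t-t(v)$ acts nilpotently on it. This gives (a). A section of \eqref{eq:split} is $\OO_\XX$-linear, so it commutes with multiplication by $t$. Applying $\Hom(V,-)$ to it gives (b). The lemma says that the image of $t$ in $A$ lies in $k$, whereas this image is $\eps$. This contradiction proves Theorem \ref{thm:main}. \qed

\begin{thebibliography}{HLS09}

\bibitem[BGLL]{BGLL}
D.~Bergh, S.~Gorchinskiy, M.~Larsen, and V.~Lunts, \emph{Categorical measures for finite group actions}, J. Algebraic Geom. \textbf{30} (2021).

\bibitem[BO]{BO}
A.~Bondal and D.~Orlov, \emph{Semiorthogonal decompositions for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[Br]{Br}
T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. \textbf{31} (1999), 25--34; arXiv:math/9809114.

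\bibitem[HP]{HP}
J.~Hall and K.~Priver, \emph{A generalized Bondal--Orlov full faithfulness criterion for Deligne--Mumford stacks}, arXiv:2405.06229.

\bibitem[HLS07]{HLS07}
D.~Hern\'andez Ruip\'erez, A.~C. L\'opez Mart\'in, and F.~Sancho de Salas, \emph{Fourier--Mukai transforms for Gorenstein schemes}, Adv. Math. \textbf{211} (2007), 594--620.

\bibitem[HLS09]{HLS09}
D.~Hern\'andez Ruip\'erez, A.~C. L\'opez Mart\'in, and F.~Sancho de Salas, \emph{Relative integral functors for singular fibrations and singular partners}, J. Eur. Math. Soc. \textbf{11} (2009), 597--625.

\bibitem[Kr]{Kr}
A.~Kresch, \emph{On the geometry of Deligne--Mumford stacks}, Algebraic geometry (Seattle 2005), Part 1, Proc. Sympos. Pure Math., vol.~80, Amer. Math. Soc., 2009, pp.~259--271.

\bibitem[LMB]{LMB}
G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Ergeb. Math. Grenzgeb. (3), vol.~39, Springer, 2000.

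\bibitem[LP]{LP}
B.~Lim and A.~Polishchuk, \emph{Bondal--Orlov fully faithfulness criterion for Deligne--Mumford stacks}, arXiv:1910.00155.

\bibitem[Ol]{Ol}
M.~Olsson, \emph{Algebraic spaces and stacks}, Amer. Math. Soc. Colloq. Publ., vol.~62, Amer. Math. Soc., 2016.

\end{thebibliography}

\end{document}
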